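\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bfa}{\mathbf{A}}
\newcommand{\bfb}{\mathbf{B}}
\newcommand{\bfi}{\mathbf{I}}
\newcommand{\bfj}{\mathbf{J}}
\newcommand{\bfy}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ab}{(\bfa,\bfb)}
\newcommand{\ia}{(\bfi,\bfa)}
\newcommand{\ib}{(\bfi,\bfb)}
\newcommand{\sa}{\mathrm{SA}^1}
\newcommand{\blp}{\mathrm{BLP}}
\newcommand{\pvcsp}{\mathrm{PVCSP}}
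\newcommand{\val}{\operatorname{Val}}
\newcommand{\opt}{\operatorname{Opt}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\con}{\mathcal{C}_{\bfi}}
\newcommand{\eqone}{\equiv_1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Polymorphisms and Search for\\ Weisfeiler-Leman Invariant Promise Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barto and Butti have shown that three properties of a fixed-template Promise Valued Constraint Satisfaction Problem coincide: solvability on an anonymous distributed network, Weisfeiler-Leman invariance, and solvability by the first level $\sa$ of the Sherali-Adams hierarchy. We add an algebraic property to this list, the existence of symmetric \emph{randomized} polymorphisms, and we extend the theorem from decision to search. A Las Vegas distributed algorithm can find solutions exactly when $\sa$ decides the problem, and a deterministic one exactly when the basic linear programming relaxation does. A tight inequality shows that the two relaxations decide the same general-valued CSPs. This answers both questions left open by Barto and Butti. Moreover, for finite-valued templates, search with additive error $\eps$ per unit of weight takes $O(1/\eps)$ rounds if $\sa$ decides the problem, and otherwise needs logarithmically many rounds for small $\eps$, even with identifiers.
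\end{abstract}

\section{Introduction}

An instance of the Constraint Satisfaction Problem (CSP) consists of variables and of constraints, each restricting the values that a few variables can take together. The question is whether all constraints can be met at once. Problems such as graph coloring and Horn satisfiability arise by fixing a \emph{template}, that is, a finite domain and the relations that constraints may use.

This paper concerns the templates that can be handled by a simple linear program. The program replaces the value of each variable and of each constraint by a probability distribution, and it comes in two versions. They differ on constraints such as $R(x,x)$. The basic linear programming relaxation ($\blp$) only asks that the two occurrences of $x$ have the same distribution, whereas the first level of the Sherali-Adams hierarchy ($\sa$) asks that they be equal.

For CSPs the resulting class of templates is well understood. Both programs solve the same CSPs, namely those with symmetric polymorphisms of all arities~\cite{Kun12,BD21frac}. Butti and Dalmau~\cite{BD21dist,BD21frac} proved that these are also the CSPs invariant under the equivalence $\eqone$ of the 1-dimensional Weisfeiler-Leman algorithm, and the CSPs solvable by anonymous agents who sit on the variables and constraints and exchange messages. The agents can even find a satisfying assignment.

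\subsection{Promise Valued CSP}

In a Valued CSP (VCSP), relations give way to cost functions with rational or infinite values, and one minimizes a weighted sum of costs. A template of a Promise Valued CSP (PVCSP) is a pair $\ab$ that interprets each cost function in two ways. Given an input $\bfi$ and a threshold, one must tell whether the optimum $\opt\ia$ is at most the threshold or the optimum $\opt\ib$ exceeds it. The framework contains Promise CSPs, VCSPs (the case $\bfa=\bfb$), and constant factor approximation problems.

At this level of generality the picture splits in two. The equivalence of (i)--(iii) below is the main theorem of Barto and Butti~\cite{BB22} (see also~\cite{BBD24}), and that of (iv) and (v) is due to Viola and \v{Z}ivn\'y~\cite{VZ21}.

\begin{theorem}[\cite{BB22,VZ21}]\label{thm:old}
Consider the following conditions on a PVCSP template $\ab$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
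\item Some deterministic distributed algorithm solves $\pvcsp\ab$.
\item $\opt(\bfj,\bfb)\le\opt\ia$ for all inputs with $\bfi\eqone\bfj$.
\item $\sa$ decides $\pvcsp\ab$.
\item $\blp$ decides $\pvcsp\ab$.
\item For every $m$, the template has a symmetric $m$-ary fractional polymorphism.
\end{enumerate}
The first three are equivalent, and so are the last two. The last two imply the first three, but the converse fails for some templates.
\end{theorem}

Three features of the CSP case are missing here. First, conditions (i)--(iii) have no algebraic counterpart. Second, the distributed algorithm does not find assignments, and Barto and Butti ask whether (iii) suffices for that. Third, (iii) and (iv) were known to be equivalent for Promise CSPs and for finite-valued VCSPs~\cite{BD21frac,TZ16}, and they ask whether this holds for all VCSPs.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, settles all three points.

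The algebraic counterpart of (i)--(iii) uses \emph{randomized polymorphisms}, whose operations return a distribution on $B$ rather than an element. Some new notion is needed, since two templates with the same fractional polymorphisms can differ with respect to (i)--(iii) (Example~\ref{ex:nogo}). The proof combines a separation argument with the random construction behind the sparse incomparability lemma~\cite{FV98}; a similar construction is used for MaxCSP in~\cite{Yos11}. It also shows that (ii) only has to be assumed for inputs of large girth.

For search, the answer depends on whether the agents can toss coins. A deterministic search algorithm exists if and only if $\blp$ decides the problem, so in the model of~\cite{BB22} the answer to their question is negative. A Las Vegas search algorithm that knows an upper bound on the size of the network exists if and only if $\sa$ decides the problem. The lower bounds use Angluin's method of lifting executions~\cite{Ang80}. Randomness is used only to give nearby variables different colors, an idea of Emek et al.~\cite{EPSW14}.

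For VCSPs the answer is positive: all the conditions are equivalent, and optimal assignments can then be found by a deterministic distributed algorithm in polynomial time. The equivalence is a special case of a tight inequality that holds for all PVCSPs decided by $\sa$, Theorem~\ref{thm:compare}.

Finally, Theorem~\ref{thm:local} shows that for finite-valued templates the same class appears when anonymity is replaced by a limit on the number of rounds. The closest earlier result is due to Yoshida~\cite{Yos11}, who showed that linear programming gives the best constant-time approximation for MaxCSPs of bounded degree. The number of rounds of our algorithm is independent of the degrees and weights, and its dependence on the error is optimal.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\ba[i]$ for the $i$th entry of a tuple $\ba$. A tuple has a \emph{repetition} if two of its entries are equal. The set of probability distributions on a finite set $X$, with real probabilities, is $\Delta(X)$. We use the convention $0\cdot\infty=0$. Apart from Las Vegas algorithms, the setting is that of~\cite{BB22}.

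\subsection{PVCSP}

Fix a finite signature and let $r$ be the largest arity of its symbols. A \emph{valued structure} $\bfa$ has a finite universe $A$ and a function $R^\bfa:A^{\ar(R)}\to\mathbb{Q}\cup\{\infty\}$ for each symbol $R$. It is \emph{finite-valued} if $\infty$ does not occur. An \emph{input} is a finite-valued structure $\bfi$ with non-negative values. Its elements are \emph{variables}. Its \emph{constraints} are the expressions $C=R(\bv)$ whose \emph{weight} $w_C=R^\bfi(\bv)$ is positive, and they form the set $\con$. For $h:I\to A$ let
\[
\val(\bfi,\bfa,h)=\sum_{C=R(\bv)\in\con}w_C\,R^\bfa(h(\bv)),\qquad
\opt\ia=\min_h\val(\bfi,\bfa,h).
\]
A pair $\ab$ is a \emph{template} if $\opt\ib\le\opt\ia$ for every input. In $\pvcsp\ab$ we are given $\bfi$ and $\tau\in\mathbb{Q}$, and must accept if $\opt\ia\le\tau$ and reject if $\opt\ib>\tau$. In the \emph{search version} we are given $\bfi$ and must find $h:I\to B$ with $\val(\bfi,\bfb,h)\le\opt\ia$.

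\subsection{Linear programming relaxations}

A \emph{solution} of $\blp\ia$ consists of distributions $p_v\in\Delta(A)$ for $v\in I$ and $p_C\in\Delta(A^{\ar(R)})$ for $C=R(\bv)\in\con$, such that $p_C$ is supported on tuples of finite cost and has $i$th marginal $p_{\bv[i]}$ for every $i$. Its \emph{value} is $\sum_C w_C\,\E_{\ba\sim p_C}R^\bfa(\ba)$. It is a solution of $\sa\ia$ if, in addition, $\bv[i]=\bv[j]$ implies $\ba[i]=\ba[j]$ for all $\ba$ in the support of $p_C$.

For $\mathrm{L}\in\{\blp,\sa\}$, the least value of a solution is $\opt^{\mathrm L}\ia$. It is attained at a rational solution, or is $\infty$ if there is no solution. The relaxation $\mathrm L$ \emph{decides} $\pvcsp\ab$ if $\opt\ib\le\opt^{\mathrm L}\ia$ for every input.

A solution has \emph{denominator} $m$ if all its probabilities are multiples of $1/m$. We then write it in \emph{table form}. For each variable $v$ we choose $\bp_v\in A^m$ containing each $a$ exactly $mp_v(a)$ times. For each $C=R(\bv)$ we choose a matrix $Q_C$ with $m$ rows, of which $mp_C(\ba)$ equal $\ba$. The $i$th column of $Q_C$ is a permutation of $\bp_{\bv[i]}$. For a solution of $\sa$, columns $i$ and $j$ are equal whenever $\bv[i]=\bv[j]$.

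\subsection{Polymorphisms}

An $m$-ary \emph{fractional polymorphism} of $\ab$ is a distribution $\omega$ on maps $f:A^m\to B$ such that
\[
\E_{f\sim\omega}\,R^\bfb(f(\bc_1),\dots,f(\bc_s))\le\frac1m\sum_{k=1}^m R^\bfa(\bc_1[k],\dots,\bc_s[k])
\]
for every symbol $R$, of arity $s$, and all $\bc_1,\dots,\bc_s\in A^m$. A map on $A^m$ is \emph{symmetric} if it depends only on the multiset of its arguments, and $\omega$ is symmetric if all maps in its support are.

\subsection{Graph of an input, distributed models}

The \emph{factor graph} of $\bfi$ has vertex set $I\cup\con$. A constraint $C=R(\bv)$ has label $(R,w_C)$, and variables have the empty label. Each variable $v$ occurring in $\bv$ is joined to $C$ by one edge, labeled $\{i:\bv[i]=v\}$. Connectivity and \emph{girth} of an input refer to this graph. All the optima above are additive over connected components.

Let $\delta_0(x)$ be the label of a vertex $x$. Let $\delta_{k+1}(x)$ consist of $\delta_k(x)$ and the multiset of pairs (label of the edge $xy$, $\delta_k(y)$) over the neighbors $y$ of $x$. The sequence $(\delta_k(x))_k$ is the \emph{iterated degree} of $x$, and $\bfi\eqone\bfj$ means that the two factor graphs have the same multiset of iterated degrees.

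A \emph{distributed algorithm} runs on the factor graph of a connected input, with one agent on each vertex. The agents have no identifiers, execute the same program, and know the template, their own label, and the labels of their edges. In each synchronous round an agent sends a message to its neighbors and receives the multiset of pairs (edge label, message). A decision algorithm also receives $\tau$, and all agents must halt with a correct answer. In a search algorithm all agents halt and the agent of $v$ outputs $h(v)$.

In a \emph{deterministic} algorithm the agents also know $|I|$ and $|\con|$. In a \emph{Las Vegas} algorithm they have private fair coins and know only an upper bound $N$ on the number of agents. For every such bound, the algorithm must halt with probability 1, and every halting execution must be correct.\footnote{With coins and the exact size, every template would be solvable. The agents could draw names until the number of distinct names equals the size, and then collect the whole input.}

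\section{Lifts and quotients}

We first relate the two relaxations to two ways of unfolding an input. An input $\bfy$ with a map $\pi:Y\to I$ is an \emph{$m$-fold lift} of $\bfi$ if
\begin{itemize}
\item every variable of $\bfi$ has $m$ preimages;
\item every constraint $R(\by)$ of $\bfy$ lies above a constraint $R(\pi(\by))$ of $\bfi$ of the same weight;
\item for all $C=R(\bv)\in\con$, all positions $i$, and all $y\in\pi^{-1}(\bv[i])$, exactly one constraint above $C$ has $y$ in position $i$.
\end{itemize}
There are then $m$ constraints above each $C$, so
\begin{equation}\label{eq:lift}
\val(\bfy,\bfb,h\circ\pi)=m\val(\bfi,\bfb,h)\qquad\text{for all }h:I\to B.
\end{equation}
The lift is a \emph{cover} if, in each of its constraints $R(\by)$, entries with the same image are equal. In that case $\pi$ maps the edges at each vertex of the factor graph bijectively onto the edges at its image, and preserves all labels. Hence a cover has girth at least that of $\bfi$, and any two $m$-fold covers of $\bfi$ are $\eqone$-equivalent.

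The first item below is the twisted construction from the decomposition theorem of~\cite{BB22}. The second adapts it to $\blp$.

\begin{lemma}\label{lem:lift}
Let $\bfi$ be an input.
\begin{enumerate}
\item If $\sa\ia$ has a solution of value $\lambda$ and denominator $m$, then $\bfi$ has an $m$-fold cover $\bfy$ with $\opt(\bfy,\bfa)\le m\lambda$.
\item If $\blp\ia$ has a rational solution of value $\lambda$, then for some $m$ there is an $m$-fold lift $\bfy$ with $\opt(\bfy,\bfa)\le m\lambda$ in which no constraint has a repetition.
\end{enumerate}
If $\bfi$ is connected, then in both cases $\bfy$ can be made connected, possibly with a smaller $m$.
\end{lemma}

\begin{proof}
Write the solution in table form with denominator $d$, where $d=m$ in the first item. For $C=R(\bv)$ of arity $s$, choose permutations $\rho_1,\dots,\rho_s$ of $[d]$ such that the $(k,i)$ entry of $Q_C$ is $\bp_{\bv[i]}[\rho_i(k)]$.

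In the first item we can take $\rho_i=\rho_j$ whenever $\bv[i]=\bv[j]$. Let $Y=[d]\times I$, and above $C$ put the constraints
\[
R\big((\rho_1(k),\bv[1]),\dots,(\rho_s(k),\bv[s])\big),\qquad k\in[d].
\]
This is a cover. The assignment $(k,v)\mapsto\bp_v[k]$ sends these constraints to the rows of $Q_C$, so its value is $d\lambda$.

In the second item let $Y=\mathbb{Z}_r\times[d]\times I$, and above $C$ put the constraints
\[
R\big((z+1,\rho_1(k),\bv[1]),\dots,(z+s,\rho_s(k),\bv[s])\big),\qquad z\in\mathbb{Z}_r,\ k\in[d].
\]
This is an $rd$-fold lift, and it has no repetitions because $s\le r$. The assignment $(z,k,v)\mapsto\bp_v[k]$ has value $rd\lambda$.

Now let $\bfi$ be connected and let $\bfy'$ be a component of $\bfy$. The constraints of $\bfy'$ above $R(\bv)$ are in bijection with its variables above $\bv[i]$, for every $i$. By connectivity all these sets have the same size $m'$, so $\bfy'$ is an $m'$-fold lift of the same kind. Both $m'$ and $\opt(\bfy',\bfa)$ add up over the components, so some component has $\opt(\bfy',\bfa)\le m'\lambda$.
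\end{proof}

Our algorithms go in the opposite direction. Given a coloring $\kappa$ of the factor graph, the \emph{profile} of a vertex consists of its label, its color, and the multiset of pairs (edge label, color of the neighbor). The coloring is \emph{equitable} if vertices of the same color have the same profile. It is \emph{proper} if distinct variables of a common constraint have distinct colors. The \emph{quotient} $\bfi/\kappa$ is the input whose variables are the colors used on $I$, with $R^{\bfi/\kappa}(\bx)=\sum_{\kappa(\bv)=\bx}R^\bfi(\bv)$. Thus
\begin{equation}\label{eq:quot}
\val(\bfi/\kappa,\bfb,h)=\val(\bfi,\bfb,h\circ\kappa).
\end{equation}
The next two lemmas are variants of the averaging argument and of the distributed computation in~\cite{BB22}; see also~\cite{GKMS14,YK96}. We need them for the quotient as an input in its own right, where new repetitions may appear.

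\begin{lemma}\label{lem:quot}
If $\kappa$ is equitable, then $\opt^{\blp}(\bfi/\kappa,\bfa)\le\opt\ia$. If $\kappa$ is also proper, then $\opt^{\sa}(\bfi/\kappa,\bfa)\le\opt\ia$.
\end{lemma}

\begin{proof}
We may assume that an optimal assignment $g:I\to A$ has finite value. For a color $x$, let $p_x$ be the distribution of $g(v)$ for a uniformly random variable $v$ of color $x$. For a color class $D$ of constraints, let $p_D$ be the distribution of $g(\bv)$ for a uniformly random $R(\bv)\in D$.

By equitability, the members of $D$ share the symbol $R$, the weight, and the tuple $\bx=\kappa(\bv)$. Moreover, all variables of color $\bx[i]$ occur in position $i$ of equally many members of $D$. So the $i$th marginal of $p_D$ is $p_{\bx[i]}$. Give each constraint $R(\bx)$ of the quotient the average of the corresponding $p_D$, weighted by the total weights of the classes $D$. This is a solution of $\blp$ of value $\val(\bfi,\bfa,g)$. If $\kappa$ is proper, then $\bx[i]=\bx[j]$ implies $\bv[i]=\bv[j]$, and it is a solution of $\sa$.
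\end{proof}

\begin{lemma}\label{lem:compute}
Let $\bfi$ be connected with $\con\ne\emptyset$. Suppose that each agent has an initial color and that all know a bound $N$ on their number. Then they can compute an equitable coloring $\kappa$ refining the initial one, so that each agent learns its own color and the quotient $\bfi/\kappa$ with weights divided by $|\con|$. The computation is deterministic and takes $O(N^2)$ rounds and polynomial time.
\end{lemma}

\begin{proof}
In one phase, each agent computes its profile. For $N$ rounds it then forwards the set of profiles that it has seen, after which all agents hold the same set. If the set has one profile per color, the coloring is equitable and they stop. Otherwise each agent takes as its new color the rank of its profile in the sorted set. This increases the number of colors, so there are at most $N$ phases.

Suppose that the constraints of a class $D$ have an edge labeled $S$ to a class $X$ of variables. Each of them has exactly one edge labeled $S$. Hence $|D|=d|X|$, where $d$ is the number of such edges from one variable of $X$ into $D$, and $d$ can be read from the profiles. By connectivity these equations determine all ratios of class sizes. They give the numbers $|D|/|\con|$, and therefore the scaled quotient.
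\end{proof}

\section{Randomized polymorphisms}

A symmetric fractional polymorphism rounds all variables with the same marginal to the same value. The relaxation $\sa$ distinguishes two such variables from two occurrences of one variable, and so it allows us to round them independently.

An $m$-ary \emph{randomized operation} is a map $f:A^m\to\Delta(B)$. An $m$-ary \emph{test} $\theta=(R,\nu,\bc_1,\dots,\bc_t)$ consists of a symbol $R$ of arity $s$, a surjection $\nu:[s]\to[t]$, and tuples $\bc_1,\dots,\bc_t\in A^m$, not necessarily distinct. Here $\nu$ describes which positions hold the same variable. Put
\begin{align*}
\alpha(\theta)&=\frac1m\sum_{k=1}^mR^\bfa\big(\bc_{\nu(1)}[k],\dots,\bc_{\nu(s)}[k]\big),\\
\beta(\theta,f)&=\E\,R^\bfb\big(b_{\nu(1)},\dots,b_{\nu(s)}\big),
\qquad b_j\sim f(\bc_j)\text{ independently for }j\in[t].
\end{align*}
An $m$-ary \emph{randomized polymorphism} of $\ab$ is a finitely supported distribution $\omega$ on $m$-ary randomized operations such that
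\[
\E_{f\sim\omega}\,\beta(\theta,f)\le\alpha(\theta)\qquad\text{for every $m$-ary test }\theta.
\]
It is \emph{symmetric} if all operations in its support are. Fractional polymorphisms are the special case in which every $f(\bc)$ is concentrated on one element.

\begin{lemma}\label{lem:round}
Let $\omega$ be a symmetric $m$-ary randomized polymorphism, and take a solution of $\sa\ia$ of value $\lambda$ and denominator $m$ in table form. Draw $f\sim\omega$, and then draw $h(v)\sim f(\bp_v)$ independently for $v\in I$. Then $\E\val(\bfi,\bfb,h)\le\lambda$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_t$ be the distinct variables of $C=R(\bv)$, and write $\bv[i]=u_{\nu(i)}$. The columns of $Q_C$ at the positions of $u_j$ all equal one tuple $\bc_j$, and $f(\bc_j)=f(\bp_{u_j})$ by symmetry. For the test $\theta=(R,\nu,\bc_1,\dots,\bc_t)$ we get
$\E\,R^\bfb(h(\bv))=\E_f\,\beta(\theta,f)\le\alpha(\theta)=\E_{\ba\sim p_C}R^\bfa(\ba)$.
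It remains to take the weighted sum over $C$.
\end{proof}

We prove the converse in a strong form, which will also give our lower bound for networks with identifiers.

\begin{theorem}\label{thm:gap}
Suppose that $\ab$ has no symmetric $m$-ary randomized polymorphism. Then there are constants $\lambda$ and $c,\gamma>0$ and, for every large $n$, an input $\bfi_n$ of total weight $1$ such that
\begin{enumerate}
\item its factor graph has $\Theta(n)$ vertices and girth at least $c\log n$;
\item $\sa(\bfi_n,\bfa)$ has a solution of value $\lambda$ and denominator $m$;
\item $\opt(\bfi_n,\bfb)\ge\lambda+\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be the set of $m$-element multisets over $A$. The symmetric randomized operations form the compact set $F=\Delta(B)^X$. Let $\mathcal T$ be the finite set of $m$-ary tests with $\alpha(\theta)<\infty$, which is non-empty by the assumption. Let $F_0$ consist of those $f\in F$ with $\beta(\theta,f)<\infty$ for all $\theta\in\mathcal T$. This set is defined by the vanishing of some products of probabilities, so it is compact, and each $\beta(\theta,\cdot)$ is a polynomial on it.

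\emph{Weights.} The convex hull of the vectors $(\beta(\theta,f))_{\theta\in\mathcal T}$, for $f\in F_0$, is compact. By the assumption it is disjoint from the closed convex set $\{z: z_\theta\le\alpha(\theta)\text{ for all }\theta\}$. Strictly separate the two sets. The normal vector is non-negative, because the second set is unbounded below in each coordinate. We obtain $w\in\Delta(\mathcal T)$ and $\gamma>0$ with
\begin{equation}\label{eq:sep}
\sum_\theta w_\theta\,\beta(\theta,f)\ge\lambda+2\gamma\quad\text{for all }f\in F_0,
\qquad\text{where }\lambda=\sum_\theta w_\theta\,\alpha(\theta).
\end{equation}
By compactness we can perturb $w$ and decrease $\gamma$ so that all $w_\theta$ are positive and rational. If $F_0$ is empty, any such $w$ works.

\emph{Stability.} We claim that for some $\eps>0$ the following holds. Let $f\in F$ and, for each $\theta=(R,\nu,\bc_1,\dots,\bc_t)\in\mathcal T$, let $d_\theta\in\Delta(B^t)$ be entrywise within $\eps$ of the product distribution $f(\bc_1)\otimes\dots\otimes f(\bc_t)$. Then
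\begin{equation}\label{eq:stable}
\sum_\theta w_\theta\,\E_{\bb\sim d_\theta}R^\bfb\big(\bb[\nu(1)],\dots,\bb[\nu(s)]\big)\ge\lambda+\gamma.
\end{equation}
Otherwise take counterexamples with $\eps\to0$ whose operations converge to some $f$. Since $w$ is positive, their distributions $d_\theta$ only use tuples of finite cost. The same is true of the limits, which are the product distributions given by $f$. So $f\in F_0$ and $\sum_\theta w_\theta\beta(\theta,f)\le\lambda+\gamma$, contradicting~\eqref{eq:sep}.

\emph{Sampling.} The variables of $\bfi_n$ are $X\times[n]$. Let $D$ be a large constant. For each $\theta\in\mathcal T$, make $Dn$ independent uniform draws from $\prod_{j\in[t]}(\{x_j\}\times[n])$, where $x_j$ is the multiset of entries of $\bc_j$.

For $h:X\times[n]\to B$, define $f_h\in F$ by letting $f_h(x)$ be the distribution of $h(x,k)$ for uniform $k\in[n]$. Under $h$, a draw for $\theta$ has distribution $f_h(\bc_1)\otimes\dots\otimes f_h(\bc_t)$. By Hoeffding's inequality, the frequency of a given $\bb\in B^t$ among these draws differs from its probability by more than $\eps/2$ with probability at most $2\exp(-\eps^2Dn/2)$. There are $|B|^{|X|n}$ maps $h$. So if $D$ is large enough, then with probability $1-o(1)$ no such deviation occurs for any $h$, $\theta$, and $\bb$.

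Call distinct draws $\be_1,\dots,\be_\ell$, together with positions $i_k\ne j_k$ in each $\be_k$, an \emph{$\ell$-cycle} if $\be_k[j_k]=\be_{k+1}[i_{k+1}]$ for all $k$, with indices modulo $\ell$. A 1-cycle is a repetition. The $\ell$ equalities involve $2\ell$ independent entries, so they hold with probability at most $n^{-\ell}$. The expected number of $\ell$-cycles is therefore at most $(|\mathcal T|Dr^2)^\ell$. For small $c>0$ the sum over $\ell\le c\log n$ is $O(\sqrt n)$. By Markov's inequality we can fix an outcome with no large deviation and with $O(\sqrt n)$ such cycles. Delete one draw from each of these cycles, and let $E_\theta$ be the list of remaining draws for $\theta$. For large $n$, all frequencies are still within $\eps$ of their probabilities.

\emph{The input.} Let each $\be\in E_\theta$ contribute weight $w_\theta/|E_\theta|$ to the constraint $R(\be[\nu(1)],\dots,\be[\nu(s)])$. A cycle in the factor graph yields a cycle of draws, which proves the first item. For any $h$, the value $\val(\bfi_n,\bfb,h)$ is the left-hand side of~\eqref{eq:stable}, with $d_\theta$ the distribution of $h(\be)$ over $\be\in E_\theta$. This proves the third item.

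For the second item, give the variable $(x,k)$ the distribution of a random element of $x$. Give a constraint coming from $\theta$ the distribution of a random row of the matrix with columns $\bc_{\nu(1)},\dots,\bc_{\nu(s)}$. As no remaining draw has a repetition, two positions hold the same variable only if $\nu$ identifies them, so the condition of $\sa$ holds. As there are no 2-cycles, two draws give the same constraint only when $t=1$, and then they prescribe the same distribution. This solution has denominator $m$ and value $\lambda$.
\end{proof}

Lemma~\ref{lem:round} and Theorem~\ref{thm:gap} together give the algebraic characterization.

\begin{corollary}\label{cor:alg}
$\sa$ decides $\pvcsp\ab$ if and only if $\ab$ has symmetric randomized polymorphisms of all arities.
\end{corollary}

\section{The comparison theorem}

In this section we bound how far $\blp$ can be from deciding a problem that $\sa$ decides.

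\begin{theorem}\label{thm:compare}
Suppose that $\sa$ decides $\pvcsp\ab$, and let $K=|B|^{r-1}$. If $\opt^\blp\ia$ is finite, then so is $\opt^\blp\ib$, and
\[
\opt\ib-\opt^\blp\ib\ \le\ K\big(\opt^\blp\ia-\opt^\blp\ib\big).
\]
\end{theorem}

\begin{proof}
Take an optimal solution of $\blp\ia$ in table form, with denominator $m$. Let $\omega$ be a symmetric $m$-ary randomized polymorphism, given by Corollary~\ref{cor:alg}. For $C=R(\bv)$, let $\theta_C$ be the test formed by $R$, the identity map, and the columns of $Q_C$. Some $f$ in the support of $\omega$ satisfies
\[
\mu:=\sum_Cw_C\,\beta(\theta_C,f)\le\sum_Cw_C\,\alpha(\theta_C)=\opt^\blp\ia.
\]
Put $\varphi_v=f(\bp_v)$ and $\varphi_C=\bigotimes_i\varphi_{\bv[i]}$. Then $\varphi$ is a solution of $\blp\ib$ of value $\mu$. It treats different occurrences of a variable as independent.

We find a distribution on actual assignments that is dominated by $K\varphi$. Define
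\[
\psi_v(b)=\varphi_v(b)^r/Z_v,\qquad Z_v=\sum_{b\in B}\varphi_v(b)^r.
\]
By convexity $Z_v\ge1/K$, and clearly $\varphi_v(b)\le Z_v^{1/r}$. Hence for $k\in[r]$,
\begin{equation}\label{eq:power}
\psi_v(b)\le Z_v^{-k/r}\varphi_v(b)^k\le K^{k/r}\varphi_v(b)^k.
\end{equation}
Draw $h(v)\sim\psi_v$ independently for $v\in I$, and let $\psi_C$ be the distribution of $h(\bv)$. Apply~\eqref{eq:power} to each distinct variable of $C$, with $k$ its number of occurrences, and multiply. These numbers add up to at most $r$, so $\psi_C\le K\varphi_C$ entrywise. Also $\psi_v\le K\varphi_v$. In particular $\psi$ uses only tuples of finite cost. It is a solution of $\blp\ib$ of value $\mu'=\E\val(\bfi,\bfb,h)\ge\opt\ib$.

If $K=1$, then $\psi=\varphi$, so $\opt\ib\le\mu$ and we are done. Otherwise $(K\varphi-\psi)/(K-1)$ is non-negative and satisfies the linear equations of $\blp\ib$, so it is a solution as well. Thus
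\[
(K-1)\opt^\blp\ib\le K\mu-\mu'\le K\opt^\blp\ia-\opt\ib,
\]
which is the required inequality.
\end{proof}

For a structure $\bfb$ with non-negative costs, let $\Gamma_{\mathrm L}$ be the \emph{integrality gap} of $\mathrm L$. This is the infimum of all $\Gamma\ge1$ such that $\opt\ib\le\Gamma\opt^{\mathrm L}\ib$ for every input.

\begin{corollary}\label{cor:vcsp}
$\sa$ and $\blp$ decide the same VCSPs. If $\bfb$ has non-negative costs, then
\[
\Gamma_{\sa}-1\ \le\ \Gamma_{\blp}-1\ \le\ |B|^{r-1}(\Gamma_{\sa}-1).
\]
\end{corollary}

\begin{proof}
We always have $\opt^\blp\le\opt^{\sa}$. For the first claim apply Theorem~\ref{thm:compare} with $\bfa=\bfb$. For the second, let $\bfa$ be $\bfb$ with all costs multiplied by a rational $\Gamma>\Gamma_{\sa}$, and let $\Gamma$ tend to $\Gamma_{\sa}$. There is nothing to prove if $\Gamma_{\sa}=\infty$.
\end{proof}

\begin{example}\label{ex:tight}
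The constant in Theorem~\ref{thm:compare} is optimal for all $|B|,r\ge2$. Take one $r$-ary symbol and $A=[r]$. Let $R^\bfa$ be $1/K$ on tuples without repetitions and $1$ elsewhere. Let $R^\bfb$ be $1$ on constant tuples and $0$ elsewhere. For $|B|=r=2$ this is the problem of approximating Max-Cut within $1/2$.

The operation that always returns the uniform distribution is a symmetric randomized polymorphism. Indeed, if $\nu$ is injective then $\beta=1/K\le\alpha$, and otherwise $\beta\le1=\alpha$. So $\sa$ decides the problem. Now let $\bfi$ consist of the constraint $R(v,\dots,v)$ with weight 1. The uniform distributions on the cheapest tuples give $\opt^\blp\ia=1/K$ and $\opt^\blp\ib=0$, while $\opt\ib=1$. Thus equality holds, and $\blp$ does not decide the problem.

The constant in Corollary~\ref{cor:vcsp} is optimal whenever $|B|\ge r\ge2$. Let $R^\bfb$ be $1$ on tuples without repetitions, $M^2$ on constant tuples, and $M$ elsewhere. The same input gives $\Gamma_\blp\ge M^2$. Comparing a uniformly random assignment with a solution of $\sa$, one constraint at a time, gives $\Gamma_{\sa}\le M+M^2/K$. Now let $M\to\infty$.
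\end{example}

\begin{example}\label{ex:nogo}
Take the first template of Example~\ref{ex:tight} and add to both structures a binary symbol $E$, of cost $0$ on equal pairs and $\infty$ on the others. The fractional polymorphisms do not change. In particular the result is a template, since templates are the pairs with a unary fractional polymorphism~\cite{BB22}. However, the test $(E,\mathrm{id},\bc,\bc)$ forces $f(\bc)$ to be concentrated on one element, so every randomized polymorphism is now a fractional one. By Corollary~\ref{cor:alg} and Theorem~\ref{thm:old}, $\sa$ does not decide the new problem. Therefore no condition on fractional polymorphisms characterizes (i)--(iii).
\end{example}

\section{Main result}

We can now extend Theorem~\ref{thm:old}, whose numbering we continue.

\begin{theorem}\label{thm:main}
For every PVCSP template $\ab$, conditions \textnormal{(i)--(iii)} are equivalent to each of the following.
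\begin{enumerate}[label=\textnormal{(\roman*)},start=6]
\item $\ab$ has symmetric randomized polymorphisms of all arities.
\item There is $g$ such that $\opt(\bfj,\bfb)\le\opt\ia$ for all inputs $\bfi\eqone\bfj$ of girth at least $g$.
\item Some Las Vegas distributed algorithm solves the search version of $\pvcsp\ab$.
\end{enumerate}
Conditions \textnormal{(iv)} and \textnormal{(v)} are equivalent to the following.
\begin{enumerate}[label=\textnormal{(\roman*)},start=9]
\item Some deterministic distributed algorithm solves the search version of $\pvcsp\ab$.
\end{enumerate}
When they exist, both algorithms can be chosen to use messages of polynomial size and $O(N^2)$ rounds (in expectation, for \textnormal{(viii)}), given only a bound $N$ on the number of agents.

If $\bfa=\bfb$, then all nine conditions are equivalent, and the algorithm in \textnormal{(ix)} can be chosen to run in polynomial time.
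\end{theorem}

\begin{proof}
The equivalence of (iii) and (vi) is Corollary~\ref{cor:alg}, and (ii) $\Rightarrow$ (vii) is trivial.

(vii) $\Rightarrow$ (vi). Suppose that (vi) fails at arity $m$, and take $\bfi_n$ from Theorem~\ref{thm:gap} with girth at least $g$. Let $\bfy_1$ consist of $m$ disjoint copies of $\bfi_n$, and let $\bfy_2$ be the $m$-fold cover from Lemma~\ref{lem:lift}. Both are $m$-fold covers, so they have girth at least $g$ and $\bfy_1\eqone\bfy_2$. This contradicts (vii), because
\begin{equation}\label{eq:pair}
\opt(\bfy_1,\bfb)\ge m(\lambda+\gamma)\qquad\text{and}\qquad\opt(\bfy_2,\bfa)\le m\lambda.
\end{equation}

(iv) $\Rightarrow$ (ix). A connected input without constraints is trivial. Otherwise the agents apply Lemma~\ref{lem:compute} with a constant initial coloring. Each of them computes the lexicographically first optimal assignment $h$ from the scaled quotient to $\bfb$. They all obtain the same $h$, and the agent of $v$ outputs $h(\kappa(v))$. By~\eqref{eq:quot}, (iv), and Lemma~\ref{lem:quot},
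\begin{equation}\label{eq:chain}
\val(\bfi,\bfb,h\circ\kappa)=\opt(\bfi/\kappa,\bfb)\le\opt^\blp(\bfi/\kappa,\bfa)\le\opt\ia.
\end{equation}

(ix) $\Rightarrow$ (iv). By additivity it suffices to consider a connected $\bfi$ with $\lambda=\opt^\blp\ia<\infty$. Lemma~\ref{lem:lift} gives a connected $m$-fold lift $\bfy$ without repetitions such that $\opt(\bfy,\bfa)\le m\lambda$. Color each vertex of its factor graph by its image in $\bfi$.

This coloring is equitable. A constraint above $R(\bv)$ has, for each $i$, one edge labeled $\{i\}$ to a variable above $\bv[i]$. A variable above $v$ has, for each $C=R(\bv)$ and each $i$ with $\bv[i]=v$, one edge labeled $\{i\}$ to a constraint above $C$. There are no other edges. By induction on the rounds, agents of the same color are always in the same state. The output on $\bfy$ therefore has the form $h\circ\pi$. By~\eqref{eq:lift} and the correctness of the algorithm, $m\val(\bfi,\bfb,h)\le\opt(\bfy,\bfa)\le m\lambda$. Hence $\opt\ib\le\lambda$.

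(iii) $\Rightarrow$ (viii). Each variable picks as its color a random string of $\lceil\log_2(r^2N)\rceil$ bits. A constraint raises an alarm if two of its neighbors have the same color, and alarms are forwarded for $N$ rounds. If there was an alarm, all agents start again. At most $N\binom r2$ pairs are compared, so an attempt fails with probability at most $1/2$. After a successful attempt the agents continue as in (iv) $\Rightarrow$ (ix), using these initial colors. The coloring $\kappa$ is now proper, so~\eqref{eq:chain} holds with $\sa$ in place of $\blp$.

(viii) $\Rightarrow$ (iii). Let $\bfi$ be connected with $\lambda=\opt^{\sa}\ia<\infty$. Take a connected $m$-fold cover $\bfy$ with $\opt(\bfy,\bfa)\le m\lambda$, and let $N$ be its number of agents. This bound is also valid for $\bfi$. Fix a halting execution on $\bfi$ with bound $N$, and let $h$ be its output. Give each agent of $\bfy$ the coin tosses of its image. By induction on the rounds, each agent is always in the same state as its image. We obtain a halting execution on $\bfy$ with output $h\circ\pi$. This output must be correct, so $\opt\ib\le\lambda$ as before.

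Finally, let $\bfa=\bfb$. Corollary~\ref{cor:vcsp} gives (iii) $\Leftrightarrow$ (iv), which joins the two groups of conditions. For the running time, we only need a deterministic polynomial-time procedure that finds an optimal assignment for the quotient. By (iv), the optimum of any input can be computed by linear programming. While there are more than $|A|$ variables, two of them receive the same value in an optimal assignment, and identifying them preserves the optimum. So we try all pairs, identify the first pair that preserves the optimum, and repeat. Once at most $|A|$ variables remain, we try all assignments.
\end{proof}

In particular, $\sa$ decides the problem in Example~\ref{ex:tight}, yet no deterministic distributed algorithm solves its search version. For non-negative costs, scaling the template as in Corollary~\ref{cor:vcsp} shows that the infimum of the approximation ratios of distributed search is $\Gamma_\blp$ for deterministic algorithms and $\Gamma_{\sa}$ for Las Vegas ones.

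We turn to approximate search. A \emph{local algorithm} runs for a prescribed number of rounds on any input, connected or not. Its agents may sample from fixed distributions, both privately and from a shared source. It has \emph{error} $\eps$ if its output satisfies $\E\val(\bfi,\bfb,h)\le\opt\ia+\eps W$ for every input, where $W=\sum_Cw_C$.

\begin{theorem}\label{thm:local}
Let $\ab$ be a PVCSP template with $\bfa$ finite-valued.
\begin{enumerate}
\item If \textnormal{(i)--(iii)} hold, then for every $\eps\in(0,1)$ there is a local algorithm with error $\eps$ and $O(1/\eps)$ rounds, where the constant depends only on $\bfa$. It needs neither identifiers nor any knowledge of the size.
\item Otherwise there is $\eps>0$ such that local algorithms with error $\eps$ need $\Omega(\log N)$ rounds on inputs with at most $N$ agents, even if the agents know $N$ and have distinct identifiers from $[N]$.
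\end{enumerate}
\end{theorem}

\begin{proof}
For the first item we solve $\sa$ approximately by the extragradient method of Korpelevich~\cite{Kor76}, with the analysis of Nemirovski~\cite{Nem04}. The norm is chosen so that degrees and weights cancel.

Let $V(C)$ be the set of variables of $C$. We regard $p_C$ as a distribution on $A^{V(C)}$, with marginals $p_C|_v$ and cost vector $q_C$. Let $M$ bound the absolute values of the costs in $\bfa$. For arbitrary distributions $p=(p_v,p_C)$ and vectors $y_{C,v}\in[-M,M]^A$, put
\[
L(p,y)=\sum_Cw_C\Big(q_C\cdot p_C+\sum_{v\in V(C)}y_{C,v}\cdot(p_v-p_C|_v)\Big).
\]
Its maximum over $y$ is
\[
\Lambda(p)=\sum_Cw_C\Big(q_C\cdot p_C+M\sum_{v\in V(C)}\|p_v-p_C|_v\|_1\Big).
\]
We can turn the marginal $p_C|_v$ into $p_v$ by changing coordinate $v$ with probability $\frac12\|p_v-p_C|_v\|_1$, and a change costs at most $2M$. So $\sa\ia$ has a solution with marginals $p_v$ and value at most $\Lambda(p)$.

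Ignore isolated variables and let $d_v=\sum_{C:\,v\in V(C)}w_C$. Let $Z$ be the set of all pairs $z=(p,y)$. Use the Euclidean inner product in which the block $p_v$ has weight $d_v$, and the blocks $p_C$ and $y_{C,v}$ have weight $w_C$. The squared diameter of $Z$ is $O(W)$. In this inner product, the map $G=(\nabla_pL,-\nabla_yL)$ has the blocks
\[
G_v=\frac1{d_v}\sum_{C:\,v\in V(C)}w_C\,y_{C,v},\qquad
G_C(\ba)=q_C(\ba)-\sum_{v\in V(C)}y_{C,v}(\ba[v]),\qquad
G_{C,v}=p_C|_v-p_v.
\]
By Jensen's inequality for the first block and the definition of $d_v$ for the last, $G$ is $(1/\eta)$-Lipschitz for a constant $\eta>0$ depending only on $|A|$ and $r$.

Let $\Pi$ be the projection onto $Z$. Start from uniform distributions and $y=0$, and iterate
\[
u_k=\Pi(z_k-\eta G(z_k)),\qquad z_{k+1}=\Pi(z_k-\eta G(u_k)).
\]
The agent of $v$ stores $p_v$, and the agent of $C$ stores $p_C$ and the $y_{C,v}$. Since $\Pi$ acts on each block separately, an iteration takes a constant number of rounds. For $z\in Z$, the two projections and the Lipschitz bound give
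\begin{align*}
2\eta\langle G(u_k),z_{k+1}-z\rangle&\le\|z_k-z\|^2-\|z_{k+1}-z\|^2-\|z_k-z_{k+1}\|^2,\\
2\eta\langle G(z_k),u_k-z_{k+1}\rangle&\le\|z_k-z_{k+1}\|^2-\|z_k-u_k\|^2-\|u_k-z_{k+1}\|^2,\\
2\eta\langle G(u_k)-G(z_k),u_k-z_{k+1}\rangle&\le\|z_k-u_k\|^2+\|u_k-z_{k+1}\|^2.
\end{align*}
Their sum is $2\eta\langle G(u_k),u_k-z\rangle\le\|z_k-z\|^2-\|z_{k+1}-z\|^2$. Write $u_k=(p^k,y^k)$ and $z=(p,y)$. As $L$ is affine in each argument, $\langle G(u_k),u_k-z\rangle=L(p^k,y)-L(p,y^k)$. Let $\bar p$ be the average of the $p^k$ over $T$ iterations. Choose $y$ to maximize $L(\bar p,y)$, and let $p$ come from an optimal assignment, so that $L(p,y^k)=\opt\ia$. Summing over $k$ yields $\Lambda(\bar p)\le\opt\ia+O(W/T)$.

Each variable now rounds $\bar p_v$ to a nearest distribution with denominator $T$, which increases $\Lambda$ by $O(W/T)$. There are finitely many combinations of a symbol, a repetition pattern, and rounded marginals. For each of them fix a cheapest joint distribution with rational entries, and let $m$ be a common denominator. The number $m$ does not depend on the input. The rounded marginals thus extend to a solution of $\sa\ia$ with denominator $m$ and value at most $\opt\ia+O(W/T)$. The agents draw $f$ from a symmetric $m$-ary randomized polymorphism using the shared source, and round as in Lemma~\ref{lem:round}. Taking $T=O(1/\eps)$ gives error $\eps$.

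For the second item, take $\bfy_1$ and $\bfy_2$ as in~\eqref{eq:pair}, with $n=\Theta(N)$ chosen so that each has at most $N$ agents. Both have total weight $m$. Assign distinct identifiers uniformly at random, and suppose that the algorithm uses $T$ rounds with $2T+3<c\log n$. In either cover, the ball of radius $T+1$ around a constraint is a labeled tree isomorphic to the ball around its image in $\bfi_n$. The joint distribution of the outputs on that constraint therefore depends only on the image. So the expected value of the output is the same on $\bfy_1$ and $\bfy_2$. By~\eqref{eq:pair} it is at least $m(\lambda+\gamma)\ge\opt(\bfy_2,\bfa)+\gamma m$, which rules out any error $\eps<\gamma$.
\end{proof}

\begin{example}
The bound $O(1/\eps)$ cannot be improved in general. Let $\bfa=\bfb$ have universe $\{0,1\}$, a binary cost $|a-b|$, and unary costs $a$ and $1-a$. These are submodular, so $\blp$ decides the problem~\cite{KTZ15}. Take a directed cycle of $8T$ variables with binary constraints of weight 1, and let each variable prefer one value through a unary constraint of weight $1/(16T)$. Consider an algorithm with $T$ rounds, with random identifiers if it uses any.

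If all variables prefer the same value, the optimum is 0. Suppose that, for one of the two values, a variable then violates its preference with probability at least $1/4$. In this case the expected cost is at least $1/8$. Otherwise, let one half of the cycle prefer 0 and the other half prefer 1, so that the optimum is at most $1/4$. The middle variable of each half sees only its own half. With probability at least $1/2$ both follow their preferences, and then two binary constraints are violated. In both cases the expected cost exceeds the optimum by at least $1/8$, while $W=O(T)$. So the error is $\Omega(1/T)$.
\end{example}

\section{Conclusion}

Each of the two relaxations now has both an algebraic and a distributed description. The relaxation $\blp$ corresponds to symmetric fractional polymorphisms and to deterministic search. The relaxation $\sa$, and with it Weisfeiler-Leman invariance, corresponds to symmetric randomized polymorphisms and to Las Vegas search. For VCSPs the distinction disappears, and the results of Butti and Dalmau for CSPs, including polynomial-time search, carry over.

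When $\bfa\ne\bfb$, our exact search algorithms have polynomial communication, but the agents solve the quotient by exhaustive search. We do not prove a polynomial bound on their local computation. Such a bound would follow from an efficient way of rounding the relaxation. However, Larrauri~\cite{Lar25} has shown that, already for Promise CSPs, rounding $\blp$ can be as hard as any problem in TFNP. Which promise templates admit exact distributed search in polynomial time?

\end{document}
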